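\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\Rb}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\lu}{\lambda_u}
\newcommand{\ls}{\lambda_s}
\newcommand{\lss}{\lambda_{ss}}
\newcommand{\Mr}{\mathcal M_{\mathrm{reg}}}

\title{Dimension spectra of the physical measure for Lorenz attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the dimension spectra of the physical measure of a Lorenz attractor, with no genericity assumption. For every Lorenz attractor, the Hausdorff dimension of the level sets of the local dimension is the Legendre transform of a pressure function from which the singularity has been discarded. For the Lorenz equations at the classical parameters, the same function gives all R\'enyi dimensions of order $q\ge0$. In particular, the correlation dimension exists. We also prove that this attractor is multifractal and that the pressure formula fails for every $q\le-1/2$. For Lorenz attractors whose separatrices have regular asymptotics, we determine the R\'enyi spectrum for all real $q$. It is the minimum of four explicit functions, three of which are created by the singularity.
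\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Multifractal analysis describes how unevenly the physical measure $\mu$ of a strange attractor $\Lambda$ is spread in space. It has two basic objects. The first is the Hausdorff dimension of the level sets of the \emph{local dimension}
\[
d_\mu(p)=\lim_{r\to0}\frac{\log\mu(B(p,r))}{\log r}.
\]
The second is the \emph{R\'enyi spectrum}
\[
\tau(q)=\lim_{r\to0}\frac{\log I_q(r)}{\log r},\qquad I_q(r)=\int\mu(B(p,r))^{q-1}\,d\mu(p).
\]
The numbers $D_q=\tau(q)/(q-1)$ are the R\'enyi dimensions, and $D_2$ is the correlation dimension. The existence of these limits is part of the problem.

These quantities come from the work of Hentschel and Procaccia \cite{HP}, Grassberger and Procaccia \cite{GrP} and Halsey et al.\ \cite{Ha}. Grebogi, Ott and Yorke \cite{GOY} expressed them through periodic orbits. The resulting pressure formulas were proved for Axiom A surface diffeomorphisms by Simpelaere \cite{Si} and Pesin and Weiss \cite{PW}, and for conformal Axiom A flows by Pesin and Sadovskaya \cite{PS}. Heuristic arguments indicate that without hyperbolicity they break down at a phase transition \cite{OWY,GBP}.

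The Lorenz attractor was one of the first examples measured: the value $D_2\approx2.05$ appears in \cite{GrP}. The rigorous results concern other quantities. Steinberger \cite{St1,St2} found the almost sure local dimension of ergodic measures and the dimension of the attractor for two-dimensional Lorenz transformations, and Galatolo and Pacifico \cite{GaP} studied the almost sure local dimension for geometric Lorenz flows. Horseshoes of dimension greater than two were constructed by Moreira, Pacifico and Roma\~na \cite{MPR} and by Rego and Varandas \cite{RV}. We know of no earlier determination of either spectrum for a Lorenz flow, nor of a proof that $D_2$ exists.

The multifractal analysis of \emph{time averages} has been developed for generic Lorenz attractors by Shi, Tian, Varandas and Wang \cite{STVW}. Huang, Tian, Wang and Zhao \cite{HTWZ} extended it to all saturated sets. Building on \cite{STW}, they also showed that their formula fails for a dense set of vector fields, because an orbit that lingers near the singularity must then follow a separatrix. A generic result gives no information on a prescribed system such as the Lorenz equations.

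In this paper we treat the two spatial spectra for individual Lorenz attractors. The mechanism behind the counterexamples of \cite{HTWZ} turns out to leave the Hausdorff spectrum unchanged, while it adds explicit terms to the R\'enyi spectrum.

\subsection*{Main results}
Lorenz attractors are defined in Definition \ref{def:L}. The class contains the standard geometric models and the attractor of the Lorenz equations at the classical parameters. The singularity $\sigma$ has eigenvalues $-\lss<-\ls<0<\lu$, with $\ls<\lu$.

Let $\Mr$ be the set of ergodic measures on $\Lambda$ other than the Dirac mass at $\sigma$. Each $\nu\in\Mr$ has entropy $h(\nu)$ and Lyapunov exponents $-\chi^s(\nu)<0<\chi^u(\nu)$, besides the zero exponent of the flow direction. Put
\[
a(\nu)=\frac{\chi^u(\nu)}{\chi^s(\nu)},\qquad d(\nu)=\frac{h(\nu)}{\chi^s(\nu)},\qquad T(q)=\inf_{\nu\in\Mr}\bigl(q\,a(\nu)-d(\nu)\bigr).
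\]
Thus $T(q)$ is the zero of $t\mapsto\sup_{\Mr}(h-q\chi^u+t\chi^s)$. Let $a_{\min}$ and $a_{\max}$ be the infimum and the supremum of $a(\nu)$ over $\Mr$, and set
\[
a_\sigma=\frac{\lu-\ls}{\lss},\qquad E(a)=\{p\in\Lambda:d_\mu(p)=2+a\}.
\]

The first theorem gives the Hausdorff spectrum, on both its increasing and its decreasing part.

\begin{theoremx}\label{thm:A}
For every Lorenz attractor and every $a\in(a_{\min},a_{\max})$,
\[
\dim_HE(a)=2+\inf_{q\in\Rb}\bigl(qa-T(q)\bigr)=2+\sup\{d(\nu):\nu\in\Mr,\ a(\nu)=a\}.
\]
If $a\notin[a_{\min},a_{\max}]$, then $\dim_HE(a)\le2$.
\end{theoremx}

The next two theorems concern the R\'enyi spectrum.

\begin{theoremx}\label{thm:B}
For every Lorenz attractor and every $q\ge0$ with $T(q)\le qa_\sigma$, the limit $\tau(q)$ exists and
\[
\tau(q)=2(q-1)+T(q).
\]
The hypothesis holds on $[0,q_+]$ for some $q_+>1$, and on $[0,\infty)$ if $a_{\min}\le a_\sigma$.
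\end{theoremx}

Outside this range the two branches of $W^u(\sigma)$, called the separatrices, enter the answer. We call them \emph{regular} if they return slowly to $\sigma$ and the ratio of expansion to contraction converges along each of them (Definition \ref{def:R}). The larger of the two limits is denoted by $\kappa$. For instance, the separatrices are regular when they lie in stable manifolds of periodic orbits, as in the dense counterexamples of \cite{HTWZ,STW}.

\begin{theoremx}\label{thm:C}
If the separatrices of a Lorenz attractor are regular, then for every $q\in\Rb$ the limit $\tau(q)$ exists and
\[
\tau(q)=2(q-1)+\min\left\{T(q),\ \ \frac{\ls+q(\lu-\ls)}{\lss},\ \ q\kappa\frac{\lu}{\ls},\ \ 1-q+q(1+\kappa)\frac{\lu}{\ls}\right\}.
\]
\end{theoremx}

Letting $q\to\pm\infty$ gives $D_{+\infty}=2+\min\{a_{\min},a_\sigma\}$ and $D_{-\infty}=\max\{2+a_{\max},\,1+(1+\kappa)\lu/\ls\}$.

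Finally, consider the Lorenz equations at the classical parameters,
\begin{equation}\label{eq:lorenz}
\dot w_1=10(w_2-w_1),\qquad \dot w_2=28w_1-w_2-w_1w_3,\qquad \dot w_3=w_1w_2-\tfrac83w_3.
\end{equation}
The following statement has no unverified hypothesis.

\begin{theoremx}\label{thm:D}
For the attractor of \eqref{eq:lorenz}:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $a_{\min}<a_{\max}\le a_\sigma$. Hence $\mu$ is multifractal, with spectrum given by Theorem \ref{thm:A}.
\item $\tau(q)=2(q-1)+T(q)$ for every $q\ge0$. In particular, the correlation dimension exists and equals $2+T(2)$.
\item The formula in \textup{(2)} fails for every $q\le-1/2$. More precisely,
\[
\limsup_{r\to0}\frac{\log I_q(r)}{\log r}\le q\Bigl(1+\frac{\lu}{\ls}\Bigr)-1<2(q-1)+T(q).
\]
\end{enumerate}
\end{theoremx}

We do not know whether the separatrices of \eqref{eq:lorenz} are regular, so its R\'enyi spectrum for $q<0$ is determined only conditionally. We also leave aside the two endpoint levels in Theorem \ref{thm:A}.

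\subsection*{Novelty and main difficulties}
Three features separate the problem from the hyperbolic one.

\emph{(i) The measure of a ball is not given by a Gibbs formula.} The density of $\mu$ vanishes along the separatrices, and the flow slows down near $\sigma$. Proposition \ref{prop:ball} gives a two-sided estimate, valid for balls at arbitrarily small distance from $\sigma$, in which both effects are explicit.

\emph{(ii) Measures with an atom at $\sigma$ need not be approximated by horseshoes.} A covering argument based on the full variational principle counts such measures and is not sharp. We show instead that the points without a hyperbolic past form a set of dimension at most two. The past of any other point can be closed up inside a horseshoe, so only $\Mr$ matters in Theorem \ref{thm:A}.

\emph{(iii) The R\'enyi spectrum sees orbit segments that cannot be closed up.} Such a segment starts or ends while following a separatrix. Optimizing over the length of this part produces the three singular terms in Theorem \ref{thm:C}.

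Several tools are adapted from elsewhere: hyperbolic times \cite{Al}, Katok's horseshoes \cite{Ka} and binding periods \cite{BC}. The separate treatment of points without large inverse branches is familiar from one-dimensional dynamics; compare \cite{GPR}. The inequality behind Theorem \ref{thm:D} is obtained by Leonov's method \cite{Le}.

\subsection*{Organization}
Section \ref{sec:2} fixes the setting. Section \ref{sec:3} estimates the measure of balls, and Section \ref{sec:4} estimates sums over inverse branches. Theorem \ref{thm:A} is proved in Section \ref{sec:5}, Theorems \ref{thm:B} and \ref{thm:C} in Section \ref{sec:6}, and Theorem \ref{thm:D} in Section \ref{sec:7}.

\section{Preliminaries}\label{sec:2}

The letters $c$ and $C$ denote small and large positive constants, which may change from line to line. They may depend on the attractor and on the exponents $q,t$ used below. We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ when also $B\lesssim A$.

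\subsection{Lorenz attractors}

\begin{definition}\label{def:L}
Let $\Lambda$ be a singular hyperbolic attractor of a $C^2$ vector field on a $3$-manifold, with flow $(\phi_t)$ and a unique singularity $\sigma\in\Lambda$. It is a \emph{Lorenz attractor} if the following hold for some $\theta\in(0,1]$.
\begin{enumerate}[label=(L\arabic*)]
\item In a $C^{1+\theta}$ chart around $\sigma$ the flow is $(e^{\lu t}\xi_1,e^{-\lss t}\xi_2,e^{-\ls t}\xi_3)$, where $0<\ls<\min\{\lu,\lss\}$.
\item The attracting neighborhood contains a cross-section $\Sigma$ meeting every orbit in $\Lambda\setminus\{\sigma\}$. It has $C^{1+\theta}$ coordinates $(x,y)\in I\times I'$, where $I,I'$ are compact intervals and $[-1,1]\subset\operatorname{Int}I$. For some $x_*>0$ and $t_*\ge0$, we have $\phi_{t_*}(x,y)=(x,y,1)$ in the chart whenever $|x|\le x_*$. Every point of $\Lambda$ near $\sigma$ and off the $\xi_1$-axis has the form
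\begin{equation}\label{eq:chart}
\phi_{t_*+v}(x,y)=(xe^{\lu v},\,ye^{-\lss v},\,e^{-\ls v}),\qquad |x|\le x_*,\ v\ge0.
\end{equation}
\item The first return map is defined on $\Sigma\setminus\{x=0\}$, has the form $P(x,y)=(f(x),H(x,y))$, and its image has closure in $\operatorname{Int}\Sigma$. The map $f$ is increasing on each side of $0$ and takes values in $(-1,1)$, with $f(0^-)=1$ and $f(0^+)=-1$. Writing $P^n=(f^n,H_n)$, we have $(f^n)'\gtrsim\lambda^n$ and $|\partial_yH_n|\lesssim\lambda^{-n}$ for some $\lambda>1$. The images $f^n(J)$, $n\ge0$, of any open interval $J$ cover $(-1,1)$.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:classical}
Compared with the definition in \cite{HTWZ}, we ask for a linearizing chart adapted to the stable foliation, and we allow expansion to be eventual. The usual geometric models \cite{ABS,GW}, with $f'>\sqrt2$, are built in such a chart.

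For \eqref{eq:lorenz}, Tucker \cite{Tu} proved that there is a singular hyperbolic attractor with a return map as in (L3); see also \cite{LMP,AM16}. Its strong stable foliation is $C^{1+\theta}$ on a neighborhood of the attractor \cite{AM17}. The eigenvalues $(-11\pm\sqrt{1201})/2$ and $-8/3$ satisfy no resonance, so Sternberg's theorem \cite{Ste} gives a smooth linearizing chart. Replace $(\xi_1,\xi_3)$ by the projection along strong stable leaves to the invariant plane $\{\xi_2=0\}$. The flow remains linear and the leaves become parallel to the $\xi_2$-axis. Taking $\Sigma$ to be a union of strong stable leaves gives (L1)--(L3).
\end{remark}

We use the abbreviations
\[
\alpha=\frac{\ls}{\lu},\qquad \beta=\frac{\lss}{\lu},\qquad \gamma=\frac{1-\alpha}{\alpha},\qquad \delta(x)=1-|x|.
\]
Thus $\alpha<\min\{1,\beta\}$ and $a_\sigma=(1-\alpha)/\beta$. On each side of $x=0$, near that line, $P$ is the map $(x,y)\mapsto(|x|^\alpha,y|x|^\beta)$ followed by a $C^{1+\theta}$ diffeomorphism. Therefore the return time is $\lu^{-1}|\log|x||+O(1)$, and
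\begin{equation}\label{eq:asym}
f'(x)\asymp|x|^{\alpha-1},\qquad |\partial_yH|\asymp|x|^\beta,\qquad |\partial_xH|\lesssim f'(x),\qquad \delta(f(x))\asymp|x|^\alpha.
\end{equation}
Moreover, between points $(x,y)$ and $(x',y')$ with $|x-x'|\le|x|/2$, both $\log f'$ and $\log|\partial_yH|$ vary by at most
\begin{equation}\label{eq:holder}
C\bigl(|x-x'|/|x|+|y-y'|\bigr)^\theta.
\end{equation}
By \eqref{eq:asym} and (L3), the images of horizontal segments under the branches of $P^n$ are graphs with a uniform Lipschitz constant.

Fix $y_0\in I'$. Write $x_j=f^j(x)$ and
\[
u_n(x)=\log(f^n)'(x),\qquad s_n(x)=-\log|\partial_yH_n(x,y_0)|.
\]
By \eqref{eq:holder}, changing $y_0$ changes $s_n$ by $O(1)$. Hence $s_{n+k}(x)=s_n(x)+s_k(x_n)+O(1)$. Combining \eqref{eq:asym} with (L3) gives
\begin{equation}\label{eq:compare}
c\Bigl(n+\sum_{j<n}|\log|x_j||\Bigr)-C\ \le\ u_n(x),\ s_n(x)\ \le\ C\Bigl(n+\sum_{j<n}|\log|x_j||\Bigr).
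\end{equation}

Let $\Gamma$ be the set of points of $\Lambda\cap\Sigma$ that are not on a separatrix. Each $z\in\Gamma$ has a past $z_{-n}=P^{-n}z=(x_{-n},y_{-n})$, and we put
\[
U_n(z)=u_n(x_{-n}),\qquad S_n(z)=s_n(x_{-n}).
\]
The \emph{past word} of $z$ is the sequence of signs of the $x_{-n}$. Fix a compact interval $K\subset(-1,1)$, with $0$ in its interior, such that $f(I\setminus K)\subset K$. At least one of any two consecutive points of an orbit lies in $K$.

\begin{definition}\label{def:R}
The separatrices are \emph{regular} if for $e=\pm1$ the $f$-orbit of $e$ never meets $0$, $\log|f^n(e)|=o(n)$, and $u_n(e)/s_n(e)$ converges to a limit $\kappa_e$. We set $\kappa=\max\{\kappa_{-1},\kappa_1\}$.
\end{definition}

\subsection{Invariant measures}
The measures in $\Mr$ are the normalized suspensions of the ergodic $P$-invariant measures for which $\log|x|$ is integrable. By Abramov's formula, the ratios $a(\nu)$ and $d(\nu)$ can be computed from
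\[
h=h_\nu(P),\qquad \chi^u=\int\log f'\,d\nu,\qquad \chi^s=-\int\log|\partial_yH|\,d\nu.
\]
In Sections \ref{sec:4}--\ref{sec:6}, the symbols $h,\chi^u,\chi^s$ refer to $P$. By Ruelle's inequality and \eqref{eq:compare}, $0\le d(\nu)\le a(\nu)\le C$, so $T$ is finite.

The function $1/f'$ is piecewise H\"older. By Keller's theorem \cite{Ke}, $f$ has an invariant probability with a bounded density $\rho$, and $\rho$ is bounded away from zero on some interval (see also \cite{Sa}). Its lift $\mu_P$ to $\Sigma$ suspends to the physical measure $\mu$, which is ergodic and satisfies $d(\mu)=a(\mu)$ \cite{APPV}.

The identity $\rho(x)=\sum_{f(x')=x}\rho(x')/f'(x')$ and (L3) show that $\rho$ is bounded below on compact subsets of $(-1,1)$. A point near $\pm1$ has a single preimage, which is near $0$. So \eqref{eq:asym} gives
\begin{equation}\label{eq:rho}
\rho(x)\asymp\delta(x)^\gamma\quad\text{for almost every }x\in[-1,1].
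\end{equation}

\subsection{Distortion}
Fix a small $c_0>0$. For $x\in[-1,1]$, call $\varrho>0$ \emph{admissible for $(x,n)$} if
\[
\sum_{j<n}\left(\frac{\varrho\,e^{-u_{n-j}(x_j)}}{|x_j|}\right)^\theta\le c_0.
\]
Let $Q(z;r_1,r_2)$ be the rectangle centered at $z\in\Sigma$ with half-sides $r_1$ and $r_2$.

\begin{lemma}\label{lem:dist}
Let $n\ge1$, let $\varrho$ be admissible for $(x,n)$, and let $J=B(x,2\varrho e^{-u_n(x)})$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $f^j(J)\subset B(x_j,|x_j|/2)$ for $j<n$, and $B(x_n,\varrho)\subset f^n(J)\subset B(x_n,4\varrho)$. The functions $u_n$ and $s_n$ vary by at most $C$ on $J$.
\item If $z'=(x,y)\in\Lambda$ and $z=P^nz'$, then $P^n(J\times I')$ lies within vertical distance $Ce^{-s_n(x)}$ of a $C$-Lipschitz graph through $z$. If $\varrho\le ce^{-s_n(x)}$, it contains $Q(z;\varrho,ce^{-s_n(x)})$.
\end{enumerate}
Furthermore, $\varrho=ce^{-s_n(x)}$ is always admissible.
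\end{lemma}

\begin{proof}
Suppose $|u_j-u_j(x)|\le\log2$ on $J$. Then $f^j(J)\subset B(x_j,4\varrho e^{-u_{n-j}(x_j)})$, which lies in $B(x_j,|x_j|/2)$ when $j<n$. By \eqref{eq:holder} and the choice of $c_0$, the bound $\log2$ passes inductively from $u_j$ to $u_{j+1}$. The same sum controls $s_n$, since images of horizontal segments are Lipschitz graphs. This proves (1).

For (2), take the image of the horizontal segment through $z'$. The point $z'$ is at a definite distance from $\partial\Sigma$, and vertical segments are contracted by a factor $\asymp e^{-s_n(x)}$.

Finally, $s_n(x)\ge s_{n-j}(x_j)-C$. So \eqref{eq:asym} gives
\[
\frac{e^{-s_n(x)-u_{n-j}(x_j)}}{|x_j|}\lesssim|x_j|^{\beta-\alpha}\lambda^{-(n-j)}\lesssim\lambda^{-(n-j)},
\]
whose $\theta$-th powers have bounded sum.
\end{proof}

Since $P$ is injective, all points of $\Gamma\cap B(z,ce^{-S_n(z)})$ share the last $n$ letters of the past word of $z$.

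\section{Upper and lower bounds for the measure of balls}\label{sec:3}

This section expresses the measure of a ball through the past of its center. We first work in $\Sigma$ and then pass to the flow.

\subsection{Rectangles in the cross-section}

\begin{proposition}\label{prop:rect}
Let $z\in\Gamma$, $m\ge0$ and $\delta=\delta(x_{-m})$. Suppose that
\[
e^{-S_m}\delta^{\beta/\alpha}\le r_2\lesssim e^{-S_m},\qquad r_1\lesssim r_2,
\]
and put $\omega=r_1e^{-U_m}$. Then
\[
\mu_P\bigl(Q(z;cr_1,cr_2)\bigr)\lesssim\omega(\delta+\omega)^\gamma\lesssim\mu_P\bigl(Q(z;Cr_1,Cr_2)\bigr).
\]
\end{proposition}

\begin{proof}
The radius $cr_1$ is admissible for $(x_{-m},m)$. Let $J=B(x_{-m},2c\omega)$. By invariance and \eqref{eq:rho}, the set $P^m(J\times I')$ has measure $\int_J\rho\asymp\omega(\delta+\omega)^\gamma$. By Lemma \ref{lem:dist}, it contains the small rectangle. This is the first inequality.

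We claim that all points of $\Gamma$ over $J$ are within $C(\omega+\delta^{\beta/\alpha})$ of $z_{-m}$. This is trivial unless $\delta+\omega$ is small. In that case they are images of points on one side of $x=0$ with $|x|^\alpha\lesssim\delta+\omega$. By \eqref{eq:asym}, they lie within $C(\delta+\omega)^{\beta/\alpha}$ of a single Lipschitz graph. Since $\beta>\alpha$, the claim follows.

The images of these points under $P^m$ are at horizontal distance $\lesssim r_1$ from $z$. Their vertical distance from $z$ is $\lesssim r_1+e^{-S_m}(\omega+\delta^{\beta/\alpha})\lesssim r_2$. This gives the second inequality.
\end{proof}

In particular, if $x_{-m}$ lies in a fixed compact subset of $(-1,1)$, then
\begin{equation}\label{eq:good}
\mu_P\bigl(B(z,ce^{-S_m})\bigr)\lesssim e^{-S_m-U_m}\lesssim\mu_P\bigl(B(z,Ce^{-S_m})\bigr).
\end{equation}

\subsection{Balls in the ambient space}
Let $N_1=\phi_{[0,t_0]}(\Lambda\cap\Sigma)$ be a thin flow box, and let $N_2$ be the part of $\Lambda$ in a small cube around $\sigma$. On $N_1$, write $p=\phi_v(z)$ and put $|p|=1$. On $N_2$, write $p=\phi_{t_*+v}(z)$ as in \eqref{eq:chart} and put $|p|=|\xi_1|+\xi_3$. In both regions $d\mu$ is a constant multiple of $d\mu_P\,dv$, and
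\begin{equation}\label{eq:domain}
|x|\lesssim e^{-\lu v},\qquad e^{-\ls v}\lesssim|p|\lesssim1.
\end{equation}
For $z\in\Gamma$, $m\ge0$ and a small radius $r=e^{-\ell}$, define
\begin{equation}\label{eq:US}
U=U_m(z)+(\lu-\ls)v,\qquad S=S_m(z)+\lss v,\qquad \delta=\delta(x_{-m}),\qquad \omega=r|p|e^{-U}.
\end{equation}

\begin{proposition}\label{prop:ball}
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $\lss v\le\ell$, there is $m\ge0$ with
\begin{equation}\label{eq:stop}
e^{-S}\delta^{\beta/\alpha}\le r\lesssim e^{-S}.
\end{equation}
Whenever \eqref{eq:stop} holds,
\[
\mu(B(p,cr))\lesssim r^2e^{-U}(\delta+\omega)^\gamma\lesssim\mu(B(p,Cr)).
\]
\item The projection of $\mu|_{N_2}$ to the $(\xi_1,\xi_3)$-plane has density $\asymp\xi_3^\gamma$ on $\xi_3>0$. If $p\in N_2$ and $\lss v\ge\ell$, that is, $\xi_3\le r^{\alpha/\beta}$, then
\[
\mu(B(p,cr))\lesssim r^2(\xi_3+r)^\gamma\lesssim\mu(B(p,Cr)).
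\]
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:asym}, $e^{-S_m}\delta(x_{-m})^{\beta/\alpha}\asymp e^{-S_{m+1}}$. So the least $m$ satisfying the left inequality in \eqref{eq:stop} also satisfies the right one.

On $N_1$, the estimate in (1) is Proposition \ref{prop:rect} multiplied by a time interval of length $\asymp r$. Let $p\in N_2$, and put
\[
r_1=r|p|e^{-(\lu-\ls)v},\qquad r_2=re^{\lss v}.
\]
By \eqref{eq:stop}, $r_2\lesssim1$, so $r$ is much smaller than $\xi_3$.

Suppose that the point with coordinates $(x',y',v')$ is within $r$ of $p$. Then \eqref{eq:chart} gives $|v'-v|\lesssim r/\xi_3$. It then gives
\[
|x'-x|\lesssim e^{-\lu v}(r+|\xi_1|r/\xi_3)=r_1,\qquad |y'-y|\lesssim r_2.
\]
Conversely, if $(x',y')\in Q(z;r_1,r_2)$, then its orbit passes within $Cr$ of $p$. To see this, take $v'=v$ when $|\xi_1|\le\xi_3$. Otherwise, choose $v'$ with $x'e^{\lu v'}=\xi_1$, and note that $|v'-v|\lesssim r/\xi_3$.

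Near $p$ the speed of the flow is $\asymp|p|$. Hence
\[
\mu(B(p,cr))\lesssim\frac r{|p|}\,\mu_P(Q(z;r_1,r_2))\lesssim\mu(B(p,Cr)).
\]
Multiplying $r$ by a constant multiplies $r_1$ and $r_2$ by the same constant. Proposition \ref{prop:rect} now proves (1).

The map $(x,v)\mapsto(\xi_1,\xi_3)$ has Jacobian $\ls\xi_3^{-\gamma}$, and $\rho\asymp1$ near $0$. This gives the density in (2). On $N_2$ we have $|\xi_2|\lesssim\xi_3^{\beta/\alpha}$. Thus, when $\xi_3\le r^{\alpha/\beta}$, all points of $N_2$ whose projection is within $r$ of that of $p$ lie in $B(p,Cr)$. Integrating the density finishes the proof.
\end{proof}

\section{Horseshoes and sums over inverse branches}\label{sec:4}

Here we compare sums over inverse branches of $f$ with the function $T$. An \emph{inverse branch of length $n$} is a continuous right inverse of $f^n$ on a closed interval. For real $q$ and $t$, write
\[
\Psi_n=-q\,u_n+t\,s_n.
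\]

We use the following construction repeatedly. Suppose that finitely many inverse branches of a common length $N$ map a closed interval into itself. They generate a compact set, whose orbit avoids $0$, on which $f^N$ is conjugate to a full shift. The Bernoulli measure with weights $(p_g)$, averaged over $N$ iterates and lifted to $\Sigma$, is a measure $\nu\in\Mr$. If the integrals are taken with respect to the Bernoulli measure, then
\begin{equation}\label{eq:bern}
Nh(\nu)=-\sum_gp_g\log p_g,\qquad N\chi^u(\nu)=\int u_N,\qquad N\chi^s(\nu)=\int s_N+O(1).
\end{equation}

\subsection{Connecting branches}

\begin{lemma}\label{lem:connect}
For every open interval $J\subset I$ there is a finite family of inverse branches with values in $J$ such that every sufficiently short interval meeting $K$ lies in the domain of one of them.
\end{lemma}

\begin{proof}
By (L3), each point of $K$ has a neighborhood on which such a branch is defined. Take a finite subcover and a Lebesgue number.
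\end{proof}

\begin{lemma}\label{lem:growth}
There is $\varrho_0>0$ with the following property. For every closed interval $J\subset I$ with $|J|<\varrho_0$, there is an inverse branch of some length $k$, defined on an interval of length $\varrho_0$ and with values in $J$, on whose image
\[
k+|u_k|+|s_k|\le C\log(1/|J|).
\]
\end{lemma}

\begin{proof}
Put $J_0=J$. If $\operatorname{dist}(J_i,0)\ge|J_i|^{1/2}$, let $J_i'=J_i$. Otherwise call the step special, and let $J_i'$ be the quarter of $J_i$ farthest from $0$. Put $J_{i+1}=f(J_i')$, and stop at the first $k$ with $|J_k|\ge\varrho_0$.

A run of $n$ ordinary steps multiplies the length by at least $c\lambda^n$. By \eqref{eq:asym}, a special step multiplies it by at least $c\varrho_0^{(\alpha-1)/2}$. If $\varrho_0$ is small, this gain pays for the constant lost in the preceding run. So $|J_i|\gtrsim\lambda^i|J|$, and $k\lesssim\log(1/|J|)$.

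On $J_i'$, the function $|x|$ varies by a factor of at most $2$. Hence $f'\lesssim|J_{i+1}|/|J_i|$ there, and $u_k\le\log(|J_k|/|J|)+Ck$. The bound for $s_k$ follows from \eqref{eq:compare}.
\end{proof}

\subsection{Upper bounds}

\begin{proposition}\label{prop:sum}
Let $t\le T(q)$ and $\varrho>0$. There is $C(\varrho)$ such that, for every $n$ and every closed interval $J\subset I$ of length at least $\varrho$,
\[
\sum_g\inf_Je^{\Psi_n\circ g}\le C(\varrho),
\]
where $g$ runs over the inverse branches of length $n$ defined on $J$.
\end{proposition}

\begin{proof}
The interval $J$ contains a member of a finite list of intervals depending only on $\varrho$. We may therefore fix $J$ and assume that $n$ is large, so that each $g(J)$ is short. If $g(J)$ misses $K$, replace $g$ by $f\circ g$. This changes $\Psi$ by $O(1)$ and is at most two-to-one. So it suffices to sum over branches with $g(J)\cap K\ne\emptyset$.

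Divide these into finitely many classes, according to the branch $g'$ of Lemma \ref{lem:connect} that carries $g(J)$ into $J$. Within one class, the maps $g'\circ g$ have a common length $N$. Apply \eqref{eq:bern} with $p_g$ proportional to $\inf_Je^{\Psi_n\circ g}$. If $Z$ is the sum over the class, we obtain $\nu\in\Mr$ with
\[
N\bigl(h(\nu)-q\chi^u(\nu)+t\chi^s(\nu)\bigr)\ge\log Z-O(1).
\]
The left side is nonpositive because $t\le T(q)$.
\end{proof}

For $\Delta\ge1$, call $(x,n)$ \emph{$\Delta$-free} if $|x_j|\ge e^{-\Delta-u_{n-j}(x_j)}$ for all $j<n$.

\begin{lemma}\label{lem:free}
Let $t\le T(q)$, $n\ge1$ and $x'\in[-1,1]$. The sum of $e^{\Psi_n(x)}$ over all $x\in f^{-n}(x')\cap[-1,1]$ such that $(x,n)$ is $\Delta$-free is at most $(ne^\Delta)^C$.
\end{lemma}

\begin{proof}
The radius $\varrho=ce^{-\Delta}n^{-1/\theta}$ is admissible for each such pair. The corresponding inverse branches are therefore defined on $B(x',\varrho)$, with bounded distortion. Precompose them with the branch that Lemma \ref{lem:growth} provides for this interval. This changes $\Psi$ by $O(\log(1/\varrho))$. Now apply Proposition \ref{prop:sum} with $\varrho_0$.
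\end{proof}

\subsection{Lower bounds}
Call $z\in\Gamma$ \emph{hyperbolic} if a single radius is admissible for all pairs $(x_{-n},n)$. If $\nu\in\Mr$, then $\log|x_{-n}|=o(n)$ for $\nu$-almost every $z$. Since $U_n\ge cn-C$, almost every point is hyperbolic.

\begin{lemma}\label{lem:typical}
Let $\nu\in\Mr$ and $\eta>0$. There is $\varrho>0$ such that, for all large $n$, some interval $J$ of length $\varrho$ carries at least $e^{n(h(\nu)-\eta)}$ inverse branches $g$ of length $n$ with $g(J)\cap K\ne\emptyset$ and
\[
|u_n-n\chi^u(\nu)|\le\eta n,\qquad |s_n-n\chi^s(\nu)|\le\eta n\qquad\text{on }g(J).
\]
\end{lemma}

\begin{proof}
The partition by the sign of $x$ generates for $P$. Choose a set of measure at least $3/4$ on which one radius $\varrho$ is admissible for all $n$, and on which the backward Birkhoff and Shannon--McMillan--Breiman limits are uniform. The set $\{x_{-n}\in K\}$ has measure at least $1/2$. A part of their intersection, of measure at least $c\varrho$, projects into one interval $J$ of length $\varrho$. Each past word of length $n$ meeting this part has measure at most $e^{-n(h(\nu)-\eta/2)}$. These words give the branches, by Lemma \ref{lem:dist}.
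\end{proof}

Write $T^*(a)=\inf_q(qa-T(q))$.

\begin{lemma}\label{lem:dual}
For $a\in(a_{\min},a_{\max})$, we have $\sup\{d(\nu):\nu\in\Mr,\ a(\nu)=a\}=T^*(a)$.
\end{lemma}

\begin{proof}
The inequality $\le$ is immediate. At an interior point, $T^*$ is the concave envelope of the planar set $\{(a(\nu),d(\nu))\}$. Hence $(a,T^*(a))$ is approximated by combinations $b_0(a_1,d_1)+(1-b_0)(a_2,d_2)$ with first coordinate $a$, where $(a_i,d_i)$ comes from $\nu_i\in\Mr$. We may assume $a_1<a<a_2$.

Apply Lemma \ref{lem:typical} to $\nu_1$ and $\nu_2$ with a small $\eta$. Let $J_*$ be a very short interval around $0$. Compose the resulting branches at both ends with branches from Lemma \ref{lem:connect}, so that they map $J_*$ into itself. The added cost does not depend on $n$. Keep a definite proportion of each family having a common length, and then take compositions within each family to make the two lengths equal. We obtain families $\mathcal G_1,\mathcal G_2$ of a common large length $N$. They satisfy the estimates of Lemma \ref{lem:typical} with $2\eta$ in place of $\eta$, and they are disjoint because $a_1\ne a_2$.

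Give total weight $b'\in[0,1]$ to $\mathcal G_1$ and $1-b'$ to $\mathcal G_2$, uniformly within each family. Put
\[
b=\frac{b'\chi^s(\nu_1)}{b'\chi^s(\nu_1)+(1-b')\chi^s(\nu_2)}.
\]
By \eqref{eq:bern}, the associated measure $\nu$ satisfies
\[
a(\nu)=ba_1+(1-b)a_2+O(\eta),\qquad d(\nu)\ge bd_1+(1-b)d_2-O(\eta).
\]
The number $a(\nu)$ is continuous in $b'$. So it equals $a$ for some $b'$, and then $b=b_0+O(\eta)$. Let $\eta\to0$.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:5}

The local dimension is constant along orbits, and $\mu$ is a product in a flow box. Apart from $\sigma$ and the separatrices, $E(a)$ is therefore the flow saturation of
\[
E_\Sigma(a)=\{z\in\Gamma:d_{\mu_P}(z)=1+a\}.
\]
Saturation adds one to the Hausdorff dimension, so it suffices to study $E_\Sigma(a)$. We first remove the points that are not hyperbolic.

\begin{proposition}\label{prop:bad}
The non-hyperbolic points of $\Gamma$ form a set of Hausdorff dimension at most $1$.
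\end{proposition}

\begin{proof}
Fix $\ve\in(0,1)$. Suppose $|x_{-n}|\ge e^{-(1-\ve)U_n}$ for all large $n$. Then $e^{-U_n}/|x_{-n}|\lesssim\lambda^{-\ve n}$ for those $n$, and $z$ is hyperbolic. So a non-hyperbolic point belongs to infinitely many of the sets
\[
A_{n,u,s}=\bigl\{z\in\Gamma:\ U_n\in[u,u+1),\ S_n\in[s,s+1),\ |x_{-n}|\le e^{-(1-\ve)u}\bigr\},
\]
where $n,u,s$ are integers. By \eqref{eq:compare}, we may assume $1\le n,u\le Cs$.

For $z\in A_{n,u,s}$, let $J(z)$ be the interval of Lemma \ref{lem:dist} for $(x_{-n},n)$ and the admissible radius $ce^{-s}$. It has length $\asymp e^{-s-u}$ and lies in $B(0,2e^{-(1-\ve)u})$. If $J(z)$ and $J(z')$ share a point $x''$, then both $z$ and $z'$ are within $Ce^{-s}$ of $P^n(x'',y_0)$. A $3Ce^{-s}$-separated subset of $A_{n,u,s}$ thus gives disjoint intervals, and has at most $Ce^{s+\ve u}$ elements.

Hence $A_{n,u,s}$ is covered by $Ce^{(1+C\ve)s}$ balls of radius $Ce^{-s}$. There are $O(s^2)$ pairs $(n,u)$ for each $s$. The dimension is therefore at most $1+C\ve$.
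\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
\textbf{Upper bound.} Let $z\in E_\Sigma(a)$. By \eqref{eq:good}, $U_n/S_n\to a$ along the infinitely many times $n$ with $x_{-n}\in K$.

By Proposition \ref{prop:bad} and countable stability of dimension, we may restrict to hyperbolic points that have a common admissible radius $\varrho$ and whose first coordinate lies in one interval $J$ of length $\varrho$. Fix $q\in\Rb$ and $t=T(q)$. Take $D>\max\{0,qa-T(q)\}$, and choose $\eta>0$ with $D>qa-T(q)+(|q|+1)\eta$.

For infinitely many $n$, the point $z$ belongs to $P^n(g(J)\times I')$, where $g$ is an inverse branch on $J$ with bounded distortion. Moreover, the values $u,s$ of $u_n,s_n$ at some point of $g(J)$ satisfy $|u-as|\le\eta s$. By Lemma \ref{lem:dist}, this set is covered by $Ce^s$ balls of radius $e^{-s}$. Its contribution to the $(1+D)$-dimensional Hausdorff sum is at most
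\[
Ce^{-Ds}\le Ce^{-qu+ts}e^{-\eta s}\lesssim\lambda^{-\eta n}\inf_Je^{\Psi_n\circ g}.
\]
By Proposition \ref{prop:sum}, the sum over all $g$ and all $n\ge n_0$ tends to zero as $n_0\to\infty$. Consequently
\[
\dim_HE_\Sigma(a)\le1+\max\{0,T^*(a)\}.
\]
Outside $[a_{\min},a_{\max}]$ we have $T^*(a)=-\infty$. This proves the last assertion of the theorem.

\medskip
\textbf{Lower bound.} Let $\nu\in\Mr$ satisfy $a(\nu)=a$. Choose a set $A$ of positive $\nu$-measure and an interval $J$ such that every $z\in A$ has first coordinate in $J$, has $|J|$ as an admissible radius for all $n$, and satisfies the backward Birkhoff and Shannon--McMillan--Breiman theorems.

For $z\in A$ and $x'\in J$, let $g_n$ be the inverse branches along the past of $z$. Put
\[
\zeta(z,x')=\lim_{n\to\infty}P^n(g_n(x'),y_0).
\]
This point has an infinite past in $\Sigma$, so it lies in $\Gamma$. It has first coordinate $x'$ and the same past word as $z$. By Lemma \ref{lem:dist}, $U_n(\zeta)/n\to\chi^u(\nu)$ and $S_n(\zeta)/n\to\chi^s(\nu)$. Since \eqref{eq:good} applies at one of any two consecutive times, $\zeta\in E_\Sigma(a)$.

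Let $\widehat\nu$ be the image of $\nu|_A\times\mathrm{Leb}|_J$ under $\zeta$. All points of $\Gamma\cap B(\zeta,ce^{-S_n(\zeta)})$ share their last $n$ letters. Therefore
\[
\widehat\nu\bigl(B(\zeta,ce^{-S_n(\zeta)})\bigr)\le e^{-n(\chi^s(\nu)+h(\nu)-o(1))}.
\]
As $S_{n+1}/S_n\to1$, the lower local dimension of $\widehat\nu$ is at least $1+d(\nu)$. The mass distribution principle gives $\dim_HE_\Sigma(a)\ge1+d(\nu)$. Lemma \ref{lem:dual} completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{thm:B} and \ref{thm:C}}\label{sec:6}

Put $r=e^{-\ell}$ and $\widetilde I_q(r)=r^{-2(q-1)}I_q(r)$. The three singular terms in Theorem \ref{thm:C} are
\[
T_\sigma(q)=\frac\alpha\beta(1+q\gamma),\qquad T_1(q)=\frac{q\kappa}\alpha,\qquad T_2(q)=1+q\gamma+\frac{q\kappa}\alpha.
\]
Both theorems follow from the next two propositions.

\begin{proposition}\label{prop:lower}
For every Lorenz attractor and every $q\in\Rb$,
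\[
\widetilde I_q(r)\ge r^{\min\{T(q),\,T_\sigma(q),\,1+q\gamma\}+o(1)}.
\]
If the separatrices are regular, then also $\widetilde I_q(r)\ge r^{\min\{T_1(q),T_2(q)\}+o(1)}$.
\end{proposition}

\begin{proposition}\label{prop:upper}
Let $t<\min\{T(q),T_\sigma(q),1+q\gamma\}$. Assume one of the following:
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item $q\ge0$ and $t<qa_\sigma$;
\item the separatrices are regular and $t<\min\{T_1(q),T_2(q)\}$.
\end{enumerate}
Then $\widetilde I_q(r)\le r^{t-o(1)}$.
\end{proposition}

\begin{proof}[Proofs of Theorems \ref{thm:B} and \ref{thm:C}]
For $q\ge0$ we have $qa_\sigma<T_\sigma(q)<1+q\gamma$. So the two propositions give the formula in Theorem \ref{thm:B}. Its last sentence follows from $T(q)\le(q-1)a(\mu)$ for all $q$, and $T(q)\le qa_{\min}$ for $q\ge0$.

For $q<0$ we have $T_2(q)\le1+q\gamma$. Thus, for every $q$, the term $1+q\gamma$ is redundant in the minimum. This proves Theorem \ref{thm:C}.
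\end{proof}

\subsection{Technical preparations}
The attractor is covered by $N_2$ and finitely many time translates of $N_1$. The flow preserves $\mu$ and is bi-Lipschitz for bounded times. Changing $r$ by a constant factor does not affect the exponents. We may therefore integrate over $N_1\cup N_2$, and replace $\mu(B(p,r))$ by the expressions in Proposition \ref{prop:ball}.

For $0<\omega\le w\le1$, we shall use
\begin{equation}\label{eq:int}
\max\{\omega^{1+q\gamma},w^{1+q\gamma}\}\lesssim\int_0^w\delta^\gamma(\delta+\omega)^{(q-1)\gamma}d\delta\lesssim\Bigl(1+\log\frac w\omega\Bigr)\max\{\omega^{1+q\gamma},w^{1+q\gamma}\}.
\end{equation}
Take $\omega=r$ and $w=r^{\alpha/\beta}$. Then the region in Proposition \ref{prop:ball}(2) contributes to $\widetilde I_q(r)$ the amount
\begin{equation}\label{eq:near}
r^{\min\{T_\sigma(q),\,1+q\gamma\}+o(1)}.
\end{equation}

For the rest of this subsection, suppose that the separatrices are regular. Fix $\ve\in(0,1/2)$ and let $\ell$ be large. All orbit segments considered will have $O(\ell)$ returns and logarithmic contraction $O(\ell)$. Constants $C$ do not depend on $\ve$.

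Let $x\in[-1,1]$ and let $e=\pm1$ be its sign. We say that $x$ is \emph{bound until time $k$} if
\[
\delta(x)e^{u_j(e)}\le e^{-\ve\ell}\qquad\text{for }0\le j\le k.
\]
Since $|f^j(e)|\ge e^{-o(\ell)}$ for $j=O(\ell)$, the radius $Ce^{-\ve\ell}$ is admissible for $(e,k)$. By Lemma \ref{lem:dist}, $f^k$ is injective on the set of such points near $e$, and they satisfy
\begin{equation}\label{eq:bound}
\begin{gathered}
u_k(x)=u_k(e)+O(1),\qquad s_k(x)=s_k(e)+O(1),\qquad u_k(e)=\kappa_es_k(e)+o(\ell),\\
|x_j|\ge e^{-o(\ell)}\quad(0\le j\le k).
\end{gathered}
\end{equation}
The same holds if only $\delta(x)e^{u_k(e)}\lesssim e^{-\ve\ell}$ is assumed. If $x$ is bound until time $k$ but not until time $k+1$, we say that it is \emph{released at time $k$}. Since $u_{k+1}(e)-u_k(e)=o(\ell)$, we then have
\begin{equation}\label{eq:release}
e^{-2\ve\ell}\le\delta(x)e^{u_k(e)}\le e^{-\ve\ell}.
\end{equation}

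\begin{lemma}\label{lem:block}
If the separatrices are regular, then $T(q)(\alpha+\beta\kappa_e)\le q\kappa_e$ for all $q\in\Rb$ and $e=\pm1$.
\end{lemma}

\begin{proof}
Take $k$ large and $\ell=s_k(e)$. Choose $x$ near $0$ with $|f(x)-e|=e^{-\ve\ell-u_k(e)}$. By \eqref{eq:asym} and \eqref{eq:bound}, up to errors $O(\ve\ell)$,
\[
-\log|x|=u_{k+1}(x)=\kappa_e\ell/\alpha,\qquad s_{k+1}(x)=(1+\beta\kappa_e/\alpha)\ell.
\]
Together with the last estimate in \eqref{eq:bound}, this shows that $(x,k+1)$ is $C\ve\ell$-free. Lemma \ref{lem:free}, with $t=T(q)$, gives $\Psi_{k+1}(x)\le C\ve\ell$. Divide by $\ell$, and let $k\to\infty$ and then $\ve\to0$.
\end{proof}

Under (H2) it follows that, for $e=\pm1$,
\begin{equation}\label{eq:two}
t\le\frac{q\kappa_e}{\alpha+\beta\kappa_e}\qquad\text{and}\qquad t\le\frac{q\kappa_e}\alpha.
\end{equation}
Indeed, the second inequality follows from the first if $q\ge0$, and from $t<T_1(q)$ if $q<0$.

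\subsection{Proof of Proposition \ref{prop:lower}}
The terms $T_\sigma(q)$ and $1+q\gamma$ come from \eqref{eq:near}.

\medskip
\textbf{The term $T(q)$.} Let $\nu\in\Mr$ and $\eta>0$, and take the branches of Lemma \ref{lem:typical}. Choose $n=(1+O(\eta))\ell/\chi^s(\nu)$ as follows. If $q\ge1$, require $Ce^{-s_n}\le r$ on all the branches. If $q<1$, require $ce^{-s_n}\ge r$.

The sets $P^n(g(J)\times I')$ are disjoint. By \eqref{eq:rho}, each has measure at least $e^{-n(\chi^u(\nu)+2\eta)}$ for large $n$. On each of them, \eqref{eq:good} and the choice of $n$ give
\[
\mu_P(B(z,r))^{q-1}\ge e^{-n(q-1)(\chi^s(\nu)+\chi^u(\nu))-O(\eta n)}.
\]
Summing over the branches, we get
\[
\int\mu_P(B(z,r))^{q-1}d\mu_P\ge r^{\,q-1+qa(\nu)-d(\nu)+O(\eta)}.
\]
The flow direction in $N_1$ supplies one more factor $r^{q-1}$. Let $\eta\to0$ and take the infimum over $\nu$.

\medskip
\textbf{The terms $T_1(q)$ and $T_2(q)$.} Choose $e$ with $\kappa_e=\kappa$, and let $m$ be the largest integer with $s_m(e)\le\ell$. Then $s_m(e)=\ell-o(\ell)$ and $u_m(e)=\kappa\ell+o(\ell)$. Let $\delta_0$ be either $e^{-\ve\ell-u_m(e)}$ or $re^{-u_m(e)}$.

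Consider the points of $N_1$ for which $|x_{-m}-e|\in[\delta_0,2\delta_0]$. They have measure $\asymp\delta_0^{1+\gamma}$. By \eqref{eq:bound}, they satisfy \eqref{eq:stop}, and $\omega\lesssim\delta_0$. By Proposition \ref{prop:ball}, their contribution to $\widetilde I_q(r)$ is
\[
\asymp\delta_0^{1+q\gamma}e^{(1-q)u_m(e)}.
\]
Since $1+\gamma=1/\alpha$, this equals $r^{T_1(q)+O(\ve)}$ for the first choice of $\delta_0$, and $r^{T_2(q)+o(1)}$ for the second. \qed

\subsection{A sum over orbit segments}
We now parametrize orbit segments by their starting point. For $x\in[-1,1]$, $m\ge0$ and $v\ge0$, write, in accordance with \eqref{eq:US},
\[
U=u_m(x)+(\lu-\ls)v,\qquad S=s_m(x)+\lss v.
\]
Let $\mathcal D_m$ be the set of pairs $(x,v)$ with $|x_m|\le Ce^{-\lu v}$ and $S\le2\ell$. It is empty unless $m=O(\ell)$.

\begin{lemma}\label{lem:bulk}
Under the assumptions of Proposition \ref{prop:upper}, for each small $\ve>0$, all large $\ell$ and all $m$,
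\[
\iint_{\mathcal D_m}e^{(1-q)U+tS}\,dx\,dv\le e^{C\ve\ell}.
\]
\end{lemma}

\begin{proof}
Put $b=(1-q)(1-\alpha)+t\beta$. Then $1-b=\beta(T_\sigma(q)-t)>0$. In the variable $x'=x_m$, the integral becomes
\begin{equation}\label{eq:cov}
\int_0^\infty e^{b\lu v}\int_{|x'|\le Ce^{-\lu v}}\ \sum_{f^m(x)=x'}e^{\Psi_m(x)}\,dx'\,dv,
\end{equation}
with the sum restricted to $\mathcal D_m$. Since $b<1$, any part of the sum that is bounded by a number $Z$ contributes at most $CZ$.

\medskip
\textbf{Under (H1).} Let $\Omega$ be the closure, in the full two-sided $2$-shift, of the itineraries of points of $\Lambda\cap\Sigma$ whose orbits avoid $\{x=0\}$. By (L3), the coding extends to a continuous map $\Omega\to\Sigma$. The function
\[
\psi=-q\log f'-t\log|\partial_yH|=\beta(qa_\sigma-t)\log|x|+O(1)
\]
is continuous from $\Omega$ to $[-\infty,\infty)$. An ergodic measure with $\int\psi>-\infty$ defines an element of $\Mr$ with the same entropy. It therefore satisfies $h+\int\psi\le0$.

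Apply the variational principle to $\max\{\psi,-L\}$ and let $L\to\infty$. Entropy is upper semicontinuous on a subshift, so the pressures decrease to $\sup(h+\int\psi)\le0$. Hence the sum in \eqref{eq:cov} is at most $e^{o(m)}$ for almost every $x'$, uniformly in $x'$. This proves the lemma under (H1).

\medskip
\textbf{Under (H2).} Call an index $j<m$ \emph{open at time $m$} if $x_{j+1}$ is bound until time $m-j-1$.

Suppose that no index is open. For each $j<m$ there are two possibilities. If $\delta(x_{j+1})>e^{-\ve\ell}$, then $|x_j|\ge e^{-C\ve\ell}$. Otherwise $x_{j+1}$ is released at a time $k<m-j-1$, and \eqref{eq:asym} and \eqref{eq:release} give
\[
u_{m-j}(x_j)\ge u_{k+1}(x_j)-C\ge-\log|x_j|-2\ve\ell-C.
\]
So $(x,m)$ is $C\ve\ell$-free. By Lemma \ref{lem:free}, these points contribute at most $e^{C\ve\ell}$.

Now fix an index $j$ that is open at time $m$, and fix the sign $e$ of $x_{j+1}$. Put $k=m-j-1$, and abbreviate $u_k=u_k(e)$, $s_k=s_k(e)$. Then $|x_j|^\alpha\lesssim e^{-\ve\ell-u_k}$. No index $i<j$ is open at time $j$, since otherwise \eqref{eq:bound} would give $|x_j|\ge e^{-o(\ell)}$. Thus $(x,j)$ is $C\ve\ell$-free. Also, \eqref{eq:bound} gives $|x_m|\ge e^{-o(\ell)}$, so $v=o(\ell)$.

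Integrate in the variable $x_j$, and use Lemma \ref{lem:free} for the first $j$ steps. The contribution is at most
\[
e^{C\ve\ell}e^{(1-q)u_k+ts_k}\int_0^{Ce^{-u_k/\alpha}}x^{-b}\,dx\ \lesssim\ e^{C\ve\ell}\exp\Bigl(-\frac q\alpha u_k+t\Bigl(s_k+\frac\beta\alpha u_k\Bigr)\Bigr).
\]
The last exponential is at most $e^{o(\ell)}$, by \eqref{eq:bound} and the first inequality in \eqref{eq:two}. There are only $O(\ell)$ choices of $j$ and $e$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:upper}}
The region near the local unstable manifold is covered by \eqref{eq:near}. For the other points, use Proposition \ref{prop:ball}(1). For each $m$, take $x=x_{-m}$ as the variable. By invariance, its density is $\rho(x)\asymp\delta^\gamma$. Only $O(\ell)$ values of $m$ occur. It is therefore enough to prove
\begin{equation}\label{eq:goal}
\iint\delta^\gamma(\delta+\omega)^{(q-1)\gamma}e^{(1-q)U}\,dx\,dv\le e^{-t\ell+C\ve\ell}.
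\end{equation}
By \eqref{eq:domain} and \eqref{eq:stop}, the integral is over the part of $\mathcal D_m$ where
\begin{equation}\label{eq:constraint}
S\le\ell+C,\qquad \delta\le e^{-(\alpha/\beta)(\ell-S)}.
\end{equation}
We also have $re^{-U-\ls v}\lesssim\omega\lesssim re^{-U}$.

\medskip
\textbf{Under (H1).} The number $\omega$ obeys, up to a constant, the same upper bound as $\delta$ in \eqref{eq:constraint}. Since $q\ge0$ and $\gamma\alpha/\beta=a_\sigma$,
\[
\delta^\gamma(\delta+\omega)^{(q-1)\gamma}\le(\delta+\omega)^{q\gamma}\lesssim e^{-qa_\sigma(\ell-S)}\lesssim e^{-t(\ell-S)}.
\]
Lemma \ref{lem:bulk} gives \eqref{eq:goal}.

\medskip
\textbf{Under (H2).} We split the domain into three parts.

\emph{Case 1: $\delta>e^{-\ve\ell}$.} Here $\omega\lesssim\delta$, and \eqref{eq:constraint} gives $S=\ell+O(\ve\ell)$. The integrand is at most $e^{-t\ell+C\ve\ell}e^{(1-q)U+tS}$, and Lemma \ref{lem:bulk} applies.

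\emph{Case 2: $x$ is released at a time $k<m$.} Fix $k$ and the sign $e$, and abbreviate $u_k=u_k(e)$, $s_k=s_k(e)$. By \eqref{eq:release}, $\delta=e^{-u_k+O(\ve\ell)}$ and $\omega\lesssim\delta$. Let $U',S'$ be the quantities $U,S$ for the remaining segment $(x_k,m-k,v)$. Changing the variable to $x_k$ bounds the integral by
\[
e^{C\ve\ell}\,e^{-qu_k/\alpha}\iint e^{(1-q)U'}\,dx_k\,dv.
\]
By \eqref{eq:constraint}, $S'=\ell-s_k-\zeta+O(\ve\ell)$ for some $\zeta\in[0,\beta u_k/\alpha]$. Insert the factor $e^{tS'}e^{-tS'}$ and apply Lemma \ref{lem:bulk}. The bound becomes
\[
e^{-t\ell+C\ve\ell}\max_\zeta\exp\Bigl(-\frac q\alpha u_k+t(s_k+\zeta)\Bigr).
\]
The exponent is affine in $\zeta$, and $u_k=\kappa_es_k+o(\ell)$. At the two endpoints it is at most $o(\ell)$, by the two inequalities in \eqref{eq:two}. Summing over $k$ and $e$ costs a factor $O(\ell)$.

\emph{Case 3: $x$ is bound until time $m$.} Fix the sign $e$. By \eqref{eq:bound}, $v=o(\ell)$. Up to errors $o(\ell)$, the number $S\in[0,\ell]$ is constant on this part of the domain, and
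\[
U=\kappa_eS,\qquad -\log\omega=\ell+\kappa_eS,\qquad -\log\delta\ge W(S):=\max\Bigl\{\kappa_eS,\ \frac\alpha\beta(\ell-S)\Bigr\}.
\]
We apply \eqref{eq:int}. If $1+q\gamma\ge0$, the integral is at most $e^{F(S)+o(\ell)}$, where
\[
F(S)=(1-q)\kappa_eS-(1+q\gamma)W(S).
\]
This function is piecewise affine, with a single corner at $S_*=\alpha\ell/(\alpha+\beta\kappa_e)$. Its values at the endpoints and at the corner are
\[
F(0)=-T_\sigma(q)\ell,\qquad F(S_*)=-\frac{q\kappa_e}{\alpha+\beta\kappa_e}\,\ell,\qquad F(\ell)=-\frac{q\kappa_e}\alpha\,\ell.
\]
All three are at most $-t\ell$, by \eqref{eq:two} and the choice of $t$.

If $1+q\gamma<0$, then $q<0$. Up to $o(\ell)$, the logarithm of the integral is then at most
\[
(1-q)\kappa_eS-(1+q\gamma)(\ell+\kappa_eS)=-(1+q\gamma)\ell-\frac{q\kappa_e}\alpha S\le-T_2(q)\ell\le-t\ell.
\]

This proves \eqref{eq:goal} in all cases. Letting $\ve\to0$ finishes the proof. \qed

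\section{Proof of Theorem \ref{thm:D}}\label{sec:7}

We apply the preceding results to \eqref{eq:lorenz}, using Remark \ref{rem:classical}. Here $\chi^u$ and $\chi^s$ are again exponents of the flow. We have $\ls=8/3$ and $(\lss-10)(\lss-1)=280$, and
\[
\lu=11.82\ldots,\qquad \lss=22.82\ldots,\qquad a_\sigma=0.401\ldots,\qquad \gamma=3.435\ldots.
\]
The divergence is constant and equal to $-41/3$. Hence
\begin{equation}\label{eq:div}
a(\nu)=1-\frac{41}{3\chi^s(\nu)},\qquad a_\sigma=1-\frac{41}{3\lss}.
\end{equation}

The following lemma is a strict form of the estimate that underlies Leonov's formula for the Lyapunov dimension \cite{Le}.

\begin{lemma}\label{lem:leonov}
Every $\nu\in\Mr$ satisfies $\chi^s(\nu)<\lss$.
\end{lemma}

\begin{proof}
Use the Euclidean metric in the coordinates $(w_1/k,w_2,w_3)$, where $k^2=10/28$. The negative of the symmetric part of the Jacobian matrix is
\[
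\begin{pmatrix}10&-A&-B\\-A&1&0\\-B&0&8/3\end{pmatrix},\qquad A=k\Bigl(28-\frac{w_3}2\Bigr),\quad B=\frac{kw_2}2.
\]
Let $L\ge10$ be its largest eigenvalue, and write $\langle\cdot\rangle$ for integration against $\nu$. Then $\chi^s(\nu)\le\langle L\rangle$. The characteristic equation gives
\[
(L-10)(L-1)=A^2+\frac{L-1}{L-8/3}B^2\le A^2+\frac54B^2.
\]
The time derivatives of $w_3$ and of $w_2^2+w_3^2$ have zero mean. Together these give $28\langle w_3\rangle=\frac38\langle w_2^2\rangle+\langle w_3^2\rangle$. By Jensen's inequality,
\[
(\langle L\rangle-10)(\langle L\rangle-1)\le\Bigl\langle A^2+\frac54B^2\Bigr\rangle=280-k^2\Bigl(\frac34\langle w_3^2\rangle+\frac1{16}\langle w_2^2\rangle\Bigr).
\]
The only invariant probability on the line $w_2=w_3=0$ is the Dirac mass at the origin. So the right side is less than $280$, and $\langle L\rangle<\lss$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
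By Lemma \ref{lem:leonov} and \eqref{eq:div}, $a_{\max}\le a_\sigma$. Theorem \ref{thm:B} then gives (2).

Suppose that $a_{\min}=a_{\max}$. Then $\chi^s$ takes a single value $\chi<\lss$ on $\Mr$. For large $R$, apply Lemma \ref{lem:growth} to $J=[e^{-R},2e^{-R}]$. The domain of the resulting branch contains one of finitely many fixed intervals. Lemma \ref{lem:connect} carries a neighborhood of $0$ into that interval at bounded cost. The composition maps $J$ into itself, and so gives a periodic orbit of the flow.

By \eqref{eq:compare}, the period of this orbit is at most $CR$. It spends a time $R/\lu-O(1)$ in any fixed neighborhood of $\sigma$. As $R\to\infty$, any limit $\nu_\infty$ of the periodic measures therefore has an atom of some mass $b>0$ at $\sigma$.

The contraction rate along the strong stable bundle is a continuous function on $\Lambda$. Its integral is $\chi$ for each of the periodic measures, hence also for $\nu_\infty$. On the other hand, the ergodic decomposition of $\nu_\infty$ gives the value $b\lss+(1-b)\chi>\chi$. This contradiction proves (1).

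Finally, Proposition \ref{prop:lower} bounds the upper limit in (3) by
\[
2(q-1)+1+q\gamma=q(1+\lu/\ls)-1.
\]
For $q<0$, the inequalities $d(\nu)\le a(\nu)\le a_\sigma$ give $T(q)\ge(q-1)a_\sigma$. We have $1+q\gamma<(q-1)a_\sigma$ exactly when
\[
q<-\frac{1+a_\sigma}{\gamma-a_\sigma}=-0.46\ldots,
\]
and this range contains every $q\le-1/2$.
\end{proof}

\end{document}
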